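# Sharp Thresholds for Exact and Stable Recovery of Rotations in Robust Synchronization

Claude

*Autonomous unpublished manuscript*

**Abstract.** In synchronization over $SO(d)$, rotations $R_1,\dots,R_n$ must be found from measurements of their ratios. We suppose that each ratio is measured with probability $q$, and that a measurement is correct with probability $p$ and uniformly random otherwise. Wang and Singer proved that their least unsquared deviation (LUD) relaxation is exact for large enough $p$, and bounded the critical probability from above. This paper has three results. First, we determine the phase transition for every $d\ge2$ and every density $q$: it occurs at $nq\,\Gamma(p)=\log n$ for an explicit function $\Gamma$. When $nq\gg\log n$, the critical probability is $2/(\pi+2)\approx0.389$ for $SO(2)$, about $0.409$ for $SO(3)$, and at most $\sqrt2-1$ for all $d$. Second, LUD is stable under arbitrary perturbations of the correct measurements down to the same threshold. Third, one added linear term, computed from the data, gives exact and stable recovery in polynomial time whenever $p^2q\ge C\log n/n$.

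## 1. Introduction

Let $\mathcal E$ be the edge set of a graph on $n$ vertices. Synchronization over $SO(d)$ asks for rotations $R_1,\dots,R_n$ with

$$R_i^TR_j\approx R_{ij},\qquad (i,j)\in\mathcal E,$$

where the $R_{ij}$ are given. In the standard model with outliers, the graph is Erdős–Rényi with edge probability $q$. Each edge is "good" (exact) with probability $p$ and "bad" (uniformly random) otherwise.

Least squares methods [13] are not exact in the presence of outliers. Wang and Singer [14] proposed a semidefinite relaxation of the sum of unsquared deviations. For $q=1$ they proved it exact when $p>p_c(d)$, where $p_c(2)\approx0.4570$ and $p_c(3)\approx0.4912$. Their bound tends to $1$ as $d\to\infty$ or $q\to0$, and they prove no converse. We know of no later improvement for this program.

Later guarantees concern nonconvex and cycle-based methods. Liu, Li and So [10] proved exact recovery by a subgradient method when $p^7q^2\gtrsim\log n/n$. Lerman and Shi [8] introduced message passing on cycles. Li, Shi and Lerman [9] analyzed it on $SO(3)$ under conditions that approach $p^{7/3}q\gtrsim\log n/n$ as the cycle length grows. Shi, Wyeth and Lerman [12] showed that the global minimizer of a nonconvex program identifies the bad edges when $p^2q^2\gtrsim\log n/n$. They state as an open problem to reach $p^2q\gtrsim\log n/n$ for Lie groups. Testing cycles for exact consistency can tolerate still smaller $p$, but is unstable to noise, as noted in [14].

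In this paper we locate the phase transition of LUD, with matching upper and lower bounds at all densities (Theorem 3.1). We prove stability down to this transition (Theorem 4.1). We then modify the program to reach $p^2q\gtrsim\log n/n$ (Theorem 5.1).

Several ideas come from earlier work. The normalization of the solution and the comparison of a "gain" with a "loss" are from [14]. For synchronization over $\mathbb Z_2$, dual certificates show that the worst vertex decides the threshold [1, 3, 6]. Our problem differs in that the certificate is not determined by the data: a matrix must be chosen on every good edge, subject to a symmetry condition at every vertex. Making this choice with no loss in the threshold is the main new step. For the registration of two point sets, [11] showed that convex relaxations of an unsquared loss fail beyond a certain corruption level. Section 5 borrows spectral initialization [10, 13], truncation of residuals [7], and the linear "anchor" term used in phase retrieval [2, 5].

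Section 2 fixes the model. Sections 3, 4 and 5 treat exact recovery, stability and the modified program. Section 6 compares the threshold with published simulations, and Section 7 concludes. The probabilistic estimates are proved in the appendices.

## 2. Least Unsquared Deviation (LUD) and the Measurement Model

Fix $d\ge2$. The parameters $p\in[0,1]$ and $q\in(0,1]$ may depend on $n$. Independently for each pair $i<j$:

- with probability $1-q$, the pair is not measured;
- with probability $pq$, it is good, and $R_{ij}=R_i^TR_j$;
- with probability $(1-p)q$, it is bad, and $R_{ij}$ is Haar distributed on $SO(d)$.

We set $R_{ji}=R_{ij}^T$. The sets $\mathcal E$ and $\mathcal E_c$ of measured and good edges contain both orientations of each edge. The Gram matrix $G$ has $d\times d$ blocks $G_{ij}=R_i^TR_j$. The LUD relaxation of [14] is

$$\min_X\ F(X)=\sum_{(i,j)\in\mathcal E}\|X_{ij}-R_{ij}\|\quad\text{s.t.}\quad X_{ii}=I_d,\ \ X\succeq0.\tag{2.1}$$

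Here $\|\cdot\|$ is the Frobenius norm, with inner product $\langle\cdot,\cdot\rangle$. The spectral norm is $\|\cdot\|_2$. We write $\operatorname{sym}M=(M+M^T)/2$, $\operatorname{skew}M=(M-M^T)/2$, and

$$N=(n-1)q,\qquad L=\log n,\qquad J=I_d/\sqrt d .$$

"W.h.p." means with probability tending to $1$ as $n\to\infty$. Unless stated otherwise, the positive constants $c,C$ depend only on $d$ and on the parameter $\varepsilon$ below. They may change from line to line.

## 3. Exact Recovery of the Gram Matrix $G$

### 3.1 Main Theorem

For a Haar distributed $R\in SO(d)$, put

$$U=\frac{I_d-R}{\|I_d-R\|},\qquad \kappa=\mathbb E\langle J,U\rangle,\qquad p^*=\frac{\kappa}{1+\kappa}.$$

Let $\mathbb S$ be the unit sphere of the linear span of $SO(d)$ in $\mathbb R^{d\times d}$. Define

$$\psi_p(V,t)=1-pe^{-t}-(1-p)\,\mathbb E\,e^{t\langle V,U\rangle},\qquad \Gamma(p)=\inf_{V\in\mathbb S}\ \sup_{t\ge0}\ \psi_p(V,t).\tag{3.1}$$

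**Theorem 3.1.** *Fix $\varepsilon\in(0,1)$, and let $p=p(n)$ and $q=q(n)$ be arbitrary.*

*(a) If $nq\,\Gamma(p)\ge(1+\varepsilon)\log n$, then w.h.p. $G$ is the unique minimizer of (2.1).*

*(b) If $nq\,\Gamma(p)\le(1-\varepsilon)\log n$, then w.h.p. (2.1) has a minimizer different from $G$.*

Appendix A shows that $\Gamma$ is nondecreasing, vanishes exactly on $[0,p^*]$, and satisfies

$$\Gamma(p)\sim\frac{(p-p^*)^2}{(1-p^*)^2(1+p^*)}\qquad\text{as }p\downarrow p^*.$$

This gives the following consequence.

**Corollary 3.2.** *Let $nq/\log n\to\infty$, and put*

$$w_n=(1-p^*)\sqrt{\frac{(1+p^*)\log n}{nq}}.$$

*Exact recovery holds w.h.p. if $p\ge p^*+(1+\varepsilon)w_n$, and fails w.h.p. if $p\le p^*+(1-\varepsilon)w_n$. In particular, the critical probability is $p^*$. It is at most $\sqrt2-1$ for every $d$, and*

$$p^*=\frac{2}{\pi+2}\approx0.3890\ \ (d=2),\qquad p^*=\frac{8\sqrt6}{9\pi+8\sqrt6}\approx0.4094\ \ (d=3).$$

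**Remark.** For fixed $p>p^*$ and $q=\alpha\log n/n$, the transition is at $\alpha=1/\Gamma(p)$. Since $\Gamma(1)=1$, the case $p=1$ is the connectivity threshold.

### 3.2 Proof of Theorem 3.1

We first perturb $G$ at a single vertex, which gives a necessary condition and proves (b). We then show that this condition, with a small margin, is also sufficient. After halving $\varepsilon$, we may replace $nq$ by $N$ in both hypotheses. Throughout,

$$\mu=p-(1-p)\kappa=(1+\kappa)(p-p^*).$$

#### 3.2.1 Normalizing the correct solution

As in [14], replace $X_{ij}$ by $R_iX_{ij}R_j^T$ and $R_{ij}$ by $R_iR_{ij}R_j^T$. This preserves feasibility, the objective and the law of the bad measurements. So we assume from now on that $R_i=I_d$ and $G_{ij}=I_d$. Then $\Pi=I_{nd}-G/n$ is the orthogonal projection onto $\ker G$.

Let $\mathbf U$ be the symmetric block matrix with $U_{ij}=(I_d-R_{ij})/\|I_d-R_{ij}\|$ on bad edges and zero blocks elsewhere. Let $A$ be the adjacency matrix of the good graph, and put

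$$k_i=\sum_jA_{ij},\qquad B_i=\sum_jU_{ij}.$$

We shall use $\mathbb EU=\kappa J$, which is proved in Appendix A.

#### 3.2.2 The "gain" and the "loss" at one vertex

**Lemma 3.3.** *If some vertex $i$ is isolated or satisfies $\|B_i\|>k_i$, then (2.1) has a minimizer different from $G$.*

*Proof.* Let $\|M\|_2\le1$. In $G$, replace the blocks $(i,j)$ by $M$ and $(j,i)$ by $M^T$ for all $j\ne i$. The resulting $X$ is feasible, because it arises from $\begin{pmatrix}I_d&M\\M^T&I_d\end{pmatrix}\succeq0$ by repeating a block row and column. If $i$ is isolated, $M=0$ gives $F(X)=F(G)$.

Otherwise take $M=e^{-sB_i}$ with $s>0$. Since $\operatorname{sym}(I_d-R)\succeq0$ for every rotation, $\operatorname{sym}B_i\succeq0$, and so $\|M\|_2\le1$. The gradient of $M\mapsto\|M-R_{ij}\|$ at $I_d$ is $U_{ij}$ on a bad edge. Hence

$$F(X)-F(G)=2s\|B_i\|\,(k_i-\|B_i\|)+o(s),$$

which is negative for small $s$. ∎

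The next lemma compares the gain $\|B_i\|$ with the loss $k_i$. It is proved in Appendix C.

**Lemma 3.4.** *(a) There is $\delta=\delta(d,\varepsilon)\in(0,1)$ such that, if $N\Gamma(p)\ge(1+\varepsilon)L$, then w.h.p.*

$$k_i-\|B_i\|\ge\delta\mu N\quad\text{and}\quad k_i\ge\delta N\qquad\text{for all }i.$$

*(b) If $N\Gamma(p)\le(1-\varepsilon)L$, then w.h.p. some vertex is isolated or satisfies $\|B_i\|>k_i$.*

Lemmas 3.3 and 3.4(b) prove Theorem 3.1(b).

#### 3.2.3 A certificate of optimality

We allow an extra linear term, which will be needed in Section 5. In the present section $\Theta=0$.

**Lemma 3.5.** *Let $\Theta$ be symmetric with zero diagonal blocks, and let $F_\Theta(X)=F(X)-\langle\Theta,X\rangle$. Let $W$ be a symmetric block matrix supported on $\mathcal E_c$, with $\|W_{ij}\|\le1-\eta$ for some $\eta\ge0$. Put*

$$Z=\mathbf U-W-\Theta,\qquad\Lambda_i=-\sum_jZ_{ij},\qquad S=Z+\operatorname{diag}(\Lambda_1,\dots,\Lambda_n).$$

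*Suppose that every $\Lambda_i$ is symmetric, and that $v^TSv\ge\beta\|v\|^2$ on $\ker G$, where $\beta>0$. Then every feasible $X=G+\Delta$ satisfies*

$$F_\Theta(X)-F_\Theta(G)\ge\eta\sum_{(i,j)\in\mathcal E_c}\|\Delta_{ij}\|+\beta\operatorname{Tr}(\Pi X),$$

*and $G$ is the unique minimizer of $F_\Theta$.*

*Proof.* By convexity, the term of a bad edge increases by at least $\langle U_{ij},\Delta_{ij}\rangle$. The term of a good edge increases by $\|\Delta_{ij}\|\ge\eta\|\Delta_{ij}\|-\langle W_{ij},\Delta_{ij}\rangle$. It remains to bound $\langle Z,\Delta\rangle$.

The matrix $S$ is symmetric and $SG=0$, so $S\succeq\beta\Pi$. Since $\Delta_{ii}=0$,

$$\langle Z,\Delta\rangle=\langle S,\Delta\rangle=\langle S,X\rangle\ge\beta\operatorname{Tr}(\Pi X).$$

Finally, $\|X_{ij}\|^2\le d$ gives $\|\Delta_{ij}\|^2\le2\operatorname{Tr}(I_d-X_{ij})$. Summing, $\|\Delta\|^2\le2n\operatorname{Tr}(\Pi X)$, which proves uniqueness. ∎

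#### 3.2.4 Observations on the measurement graph

To make the $\Lambda_i$ symmetric, we route their skew parts along good edges. Let $g$ be the second smallest eigenvalue of the Laplacian $\operatorname{diag}(k_i)-A$.

**Lemma 3.6.** *Suppose $g>0$. Let $K_1,\dots,K_n$ be skew-symmetric with sum zero. Then there is a symmetric block matrix $H$, supported on $\mathcal E_c$, with skew-symmetric blocks, such that*

$$\sum_jH_{ij}=K_i,\qquad\|H_{ij}\|\le\frac{2d}{g}\max_l\|K_l\|.$$

*Proof.* Let $b=\max_l\|K_l\|$. Fix a position above the diagonal, and regard the entries of the $K_i$ in that position as supplies at the vertices. A cut whose smaller side has $s$ vertices must carry at most $bs$. It contains at least $gs(n-s)/n\ge gs/2$ good edges. By the max-flow min-cut theorem, the supplies are met by a flow $f_{ij}=-f_{ji}$ with $|f_{ij}|\le2b/g$. Assemble these flows into skew-symmetric blocks. Then $H_{ji}=-H_{ij}=H_{ij}^T$. ∎

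The following estimates are proved in Appendix B.

**Lemma 3.7.** *Let $N\ge L$. Let $\mathbf T$ be a symmetric block matrix supported on $\mathcal E$, where $T_{ij}$ depends only on the type and measurement of the pair $\{i,j\}$, and $\|T_{ij}\|\le d$. Put $\Xi=\mathbf T-\mathbb E\mathbf T$ and $\Xi_i=\sum_j\Xi_{ij}$. Then w.h.p. all degrees in $\mathcal E$ are at most $C_0N$, and*

$$\|\Xi\|_2\le C\sqrt N,\qquad\max_i\|\Xi_i\|\le C\sqrt{NL},\qquad\max_i\sum_{j:(i,j)\in\mathcal E}\|\Xi_j\|\le CN^{3/2}.$$

*The constants depend only on $d$.*

The last bound has no logarithm: even the worst vertex has typical neighbors on average. Applying the lemma to $A\otimes J$, and noting that $\mathbb EA$ is negative semidefinite on the vectors orthogonal to $\mathbf 1$, we get w.h.p.

$$\max_i|k_i-pN|\le C\sqrt{NL},\qquad g\ge\min_ik_i-C\sqrt N.\tag{3.2}$$

#### 3.2.5 Finishing the proof

Assume $N\Gamma(p)\ge(1+\varepsilon)L$. By Lemma A.1, $\mu>0$ and $\Gamma(p)\le\min(1,C\mu^2)$. Hence $N\ge L$ and

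$$m:=\delta\mu N\ge c\sqrt{NL}.\tag{3.3}$$

We work on the events of Lemmas 3.4(a) and 3.7, with $n$ large. By (3.2), $g\ge cN$.

*Step 1: each vertex proposes a value for its good edges.* Put

$$W_i=\frac{B_i+\frac m2J}{k_i},\qquad w=\frac{(1-p)\kappa N+\frac m2}{pN}\in(0,1],\qquad e_i=\|W_i-wJ\|.$$

Since $\|B_i\|\le k_i-m$,

$$\|W_i\|\le1-\frac{m}{2C_0N}.\tag{3.4}$$

Take $\mathbf T=\mathbf U-wA\otimes J$ in Lemma 3.7. Its off-diagonal blocks have mean $-\frac{m}{2(n-1)}J$, so $\Xi_i=k_i(W_i-wJ)$. As $k_j\ge\delta N$ for all $j$, the lemma gives

$$k_ie_i\le C\sqrt{NL},\qquad\sum_jA_{ij}e_j\le C\sqrt N\qquad\text{for all }i.\tag{3.5}$$

*Step 2: each edge follows its less typical endpoint.* Order the vertices by increasing $e_i$, breaking ties by index. On a good edge $(i,j)$, set $W^0_{ij}=W_i$ if $i$ comes after $j$, and $W^0_{ij}=W_j^T$ otherwise. The matrix $W^0$ is symmetric, and its blocks obey the bound in (3.4).

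If $W_{ij}^0\ne W_i$, then $e_i\le e_j$. Thus $\|W^0_{ij}-W_i\|\le2e_j$ on every good edge. By (3.5), the residual

$$E_i=\sum_jA_{ij}(W^0_{ij}-W_i)=\sum_jW^0_{ij}-B_i-\tfrac m2J$$

satisfies $\|E_i\|\le C\sqrt N$.

*Step 3: remove the skew part of the residual.* The sum $\sum_iE_i$ is symmetric, because $W^0$ and $\mathbf U$ are. Lemma 3.6 with $K_i=-\operatorname{skew}E_i$ gives $H$ with $\|H_{ij}\|\le C/\sqrt N$. Let $W=W^0+H$. By (3.3) and (3.4),

$$\|W_{ij}\|\le1-\frac m{4C_0N}.$$

Moreover $\Lambda_i=\sum_jW_{ij}-B_i=\frac m2J+\operatorname{sym}E_i$ is symmetric.

*Step 4: positivity.* Write

$$Z=\mathbb E\mathbf T+\Xi-H-(W^0-wA\otimes J).$$

The matrix $\mathbb E\mathbf T$ is a positive multiple of $I_{nd}-G$, so it is positive on $\ker G$. Also $\|\Xi\|_2\le C\sqrt N$.

For the other two terms we use two standard facts. The spectral norm of a block matrix is at most that of any scalar matrix whose entries dominate the norms of the blocks. The squared spectral norm of a nonnegative matrix is at most its largest row sum times its largest column sum.

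These give $\|H\|_2\le C\sqrt N$. The blocks of $W^0-wA\otimes J$ have norm at most $A_{ij}(e_i+e_j)$, so by (3.5)

$$\|W^0-wA\otimes J\|_2\le2\|\operatorname{diag}(e_i)A\|_2\le C\sqrt N\,L^{1/4}.$$

By (3.3), every unit vector $v\in\ker G$ therefore satisfies

$$v^TSv\ge\frac m{2\sqrt d}-C\sqrt N\,L^{1/4}\ge\frac m{4\sqrt d}.$$

Lemma 3.5 now proves Theorem 3.1(a). It also gives, for all feasible $X=G+\Delta$,

$$F(X)-F(G)\ge c\mu\Big(\sum_{(i,j)\in\mathcal E_c}\|\Delta_{ij}\|+N\operatorname{Tr}(\Pi X)\Big).\tag{3.6}$$

∎

## 4. Stability of LUD

Now let the good measurements be $R_{ij}=R_i^TR_j+D_{ij}$, with $D_{ji}=D_{ij}^T$. The perturbations may depend on the graph and on the outliers. Put

$$\nu_i=\frac1N\sum_jA_{ij}\|D_{ij}\|.$$

In this section $p$ is fixed, and constants may depend on it.

**Theorem 4.1.** *(a) Let $p>p^*$ and $nq\,\Gamma(p)\ge(1+\varepsilon)\log n$. Then w.h.p., simultaneously for all perturbations, every minimizer $\hat G$ of (2.1) satisfies*

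$$\|\hat G-G\|^2\le Cn\sum_i\nu_i^2 .$$

*In particular, if all $\|D_{ij}\|\le\nu$, then $\|\hat G-G\|^2\le Cn^2\nu^2$. If $q=1$, then also $\max_{i,j}\|\hat G_{ij}-G_{ij}\|\le C\max_i\nu_i$.*

*(b) Let $p<p^*$, $N\ge\log n$ and $D_{ij}=0$. Then w.h.p. every minimizer satisfies $\|\hat G-G\|^2\ge cn^2$.*

We use a variant of the decomposition of the perturbation in [14].

**Lemma 4.2.** *Let $X=G+\Delta$ be feasible. Put $M_i=\frac1n\sum_jX_{ij}$ and $a_i=\|M_i-I_d\|$.*

*(i) $\|X_{ij}-M_i\|\le a_j+2\sqrt{d\,a_ia_j}$. Hence $\|\Delta_{ij}\|\le C(a_i+a_j)$.*

*(ii) For each $i$, replacing $X_{ij}$ by $M_j^T$ and $X_{ji}$ by $M_j$ for all $j\ne i$ preserves feasibility.*

*(iii) If $g>0$, then*

$$\sum_ia_i\le\operatorname{Tr}(\Pi X)+\frac{2d}g\Big(\sum_{(i,j)\in\mathcal E_c}\|\Delta_{ij}\|+2\max_ik_i\cdot\operatorname{Tr}(\Pi X)\Big).$$

*Proof.* Factor $X_{ij}=Y_iY_j^T$, where each $Y_i$ has $d$ orthonormal rows. Their average $\bar Y$ satisfies $\bar Y\bar Y^T\preceq I_d$. Let $Y_0=[\bar Y,\ (I_d-\bar Y\bar Y^T)^{1/2}]$, and append $d$ zero columns to the other $Y_i$. Then $Y_0Y_0^T=I_d$ and $Y_iY_0^T=M_i$. Replacing $Y_i$ by $Y_0$ proves (ii).

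With $y_i=Y_i-Y_0$ we have

$$X_{ij}=M_i+M_j^T-I_d+y_iy_j^T.\tag{4.1}$$

The case $j=i$ gives $y_iy_i^T=2\operatorname{sym}(I_d-M_i)$. Hence $\|y_i\|^2\le2\sqrt d\,a_i$, which proves (i). It also follows that $\sum_i\|y_i\|^2=2\operatorname{Tr}(\Pi X)$ and $\sum_i\|\operatorname{sym}(M_i-I_d)\|\le\operatorname{Tr}(\Pi X)$.

The matrices $\Omega_i=\operatorname{skew}M_i$ sum to zero. Let $K_i$ be $\Omega_i/\|\Omega_i\|$ (zero if $\Omega_i=0$) minus the average of these normalized matrices. Then $\|K_i\|\le2$, and Lemma 3.6 gives

$$\sum_i\|\Omega_i\|=\sum_i\langle K_i,\Omega_i\rangle=\frac12\sum_{(i,j)\in\mathcal E_c}\langle H_{ij},\Omega_i-\Omega_j\rangle\le\frac{2d}g\sum_{(i,j)\in\mathcal E_c}\|\Omega_i-\Omega_j\|.$$

The skew part of (4.1) gives $\|\Omega_i-\Omega_j\|\le\|\Delta_{ij}\|+\frac12(\|y_i\|^2+\|y_j\|^2)$. This proves (iii). ∎

*Proof of Theorem 4.1.* We apply Lemma 4.2 to $X=\hat G$, and keep the name $F$ for the unperturbed objective.

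(a) Work on the event of Section 3.2.5, which does not involve the $D_{ij}$. The perturbed objective differs from $F$ by at most $N\sum_i\nu_i$ at every point. Hence $F(\hat G)-F(G)\le2N\sum_i\nu_i$. By (3.6) and Lemma 4.2(iii),

$$\sum_ia_i\le C\sum_i\nu_i.\tag{4.2}$$

Now fix $i$, and let sums over $j$ run over its neighbors in $\mathcal E$. By optimality and Lemma 4.2(ii),

$$\sum_j\|\hat G_{ij}-R_{ij}\|\le\sum_j\|M_j^T-R_{ij}\|\le\sum_j\big(\|I_d-R_{ij}\|+a_j\big).$$

With Lemma 4.2(i) this gives

$$\sum_j\big(\|M_i-R_{ij}\|-\|I_d-R_{ij}\|\big)\le\sum_j\big(2a_j+2\sqrt{d\,a_ia_j}\big).$$

The left side is at least $k_ia_i-2N\nu_i+\langle B_i,M_i-I_d\rangle\ge ma_i-2N\nu_i$. Since $p$ is fixed, $m\ge cN$. By the arithmetic-geometric mean inequality and the degree bound, the right side is at most $\frac m2a_i+C\sum_ja_j$. Therefore

$$a_i\le C\nu_i+\frac CN\sum_{j:(i,j)\in\mathcal E}a_j.\tag{4.3}$$

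By Lemma 3.7, the adjacency matrix of $\mathcal E$ is w.h.p. within $C\sqrt N$ of $q\mathbf 1\mathbf 1^T$ in spectral norm. Taking Euclidean norms in (4.3), with $a=(a_i)$,

$$\|a\|\le C\Big(\sum_i\nu_i^2\Big)^{1/2}+\frac C{\sqrt n}\sum_ia_i+\frac C{\sqrt N}\|a\|.$$

Absorb the last term, and bound the middle one by (4.2) and Cauchy–Schwarz. This gives $\|a\|^2\le C\sum_i\nu_i^2$. For $q=1$, (4.2) and (4.3) give $\max_ia_i\le C\max_i\nu_i$. Lemma 4.2(i) yields both claims.

(b) The matrix $X_s=(1-s)G+sI_{nd}$ is feasible for $s\in[0,1]$. We have $\mathbb E[F(X_s)-F(G)]=nN\varphi(s)$, where

$$\varphi(s)=p\sqrt d\,s+(1-p)\,\mathbb E\big(\|(1-s)I_d-R\|-\|I_d-R\|\big).$$

Since $\varphi'(0)=\sqrt d\,\mu<0$, we can fix $s$ with $\varphi(s)<0$. The variance of $F(X_s)-F(G)$ is $O(nN)$. So w.h.p.

$$cnN\le F(G)-F(\hat G)\le\sum_{(i,j)\in\mathcal E}\|\Delta_{ij}\|\le CN\sum_ia_i\le CN\|\Delta\|.$$

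The last step uses $a_i\le\frac1n\sum_j\|\Delta_{ij}\|$ and Cauchy–Schwarz. ∎

## 5. A Generalization of LUD to a Vanishing Proportion of Good Edges

The last proof shows that below $p^*$ the objective decreases when the off-diagonal blocks shrink. A linear term can offset this. Given orthogonal matrices $\Phi_i$, which serve as rough estimates of the $R_i^T$, consider the convex program

$$\min_X\ F(X)-3q\sum_{i\ne j}\langle\Phi_i\Phi_j^T,X_{ij}\rangle\quad\text{s.t.}\quad X_{ii}=I_d,\ \ X\succeq0.\tag{5.1}$$

We compute the $\Phi_i$ as follows, assuming that $p$ and $q$ are known. Let $\delta_0=\delta_0(d)$ be a small constant, $\rho=\delta_0^2$, and $\ell=\lceil\log_2(1/p)\rceil$. Assign each measured edge independently to at most one batch: to batch $\mathrm a$ or $\mathrm b$ with probability $\rho$ each, and to batch $k\in\{0,\dots,\ell-1\}$ with probability $\rho2^{-k}$. Let $\mathcal P(M)$ be an orthogonal matrix nearest to $M$.

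1. Form the block matrix of the measurements in batch $\mathrm a$. Let $\Psi_1,\dots,\Psi_n$ be the $d\times d$ blocks of its top $d$ eigenvectors, each scaled to norm $\sqrt n$.
2. Set $\Phi_i=\mathcal P\big(\sum_jR_{ij}\mathcal P(\Psi_j)\big)$, summing over the edges of batch $\mathrm b$ at $i$.
3. For $k=0,\dots,\ell-1$, put $Q_{ij}=R_{ij}\Phi_j\Phi_i^T$ and
$$\Omega_i=\frac{2^k}{\rho pN}\sum_j\operatorname{skew}(Q_{ij})\,\mathbf 1\{\|Q_{ij}-I_d\|\le3\delta_02^{-k}\},$$
summing over the edges of batch $k$ at $i$. Then replace every $\Phi_i$ by $\mathcal P((I_d+\Omega_i)\Phi_i)$.

**Theorem 5.1.** *There are constants $\delta_0$ and $C_1$, depending only on $d$, with the following property. If $p^2q\ge C_1\log n/n$, then w.h.p. $G$ is the unique minimizer of (5.1).*

*Suppose instead that the good measurements are perturbed by matrices $D_{ij}$, fixed in advance, with $\|D_{ij}\|\le\nu\le\rho p$. Under the same condition on $p$ and $q$, w.h.p. every minimizer satisfies $n^{-2}\sum_{i,j}\|\hat G_{ij}-G_{ij}\|\le C\nu$.*

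The accuracy of the $\Phi_i$ is established in Appendix D.

**Lemma 5.2.** *If $\delta_0$ is small enough, and $C_1$ is large enough given $\delta_0$, then w.h.p. there is $O\in O(d)$ with $\max_i\|\Phi_i-R_i^TO\|\le\delta_0p$.*

*Proof of Theorem 5.1.* Take $\delta_0\le1/(96d)$ and normalize $R_i=I_d$. Let $\Theta_{ij}=3q\Phi_i\Phi_j^T$ for $i\ne j$. By Lemma 5.2, $\|\Theta_{ij}-3qI_d\|\le6\delta_0pq$. Write

$$\mathbf U-\Theta=\zeta q\,(I_{nd}-G)+\Upsilon,\qquad\zeta=3-\frac{(1-p)\kappa}{\sqrt d}\ge\frac52 .$$

By Lemma 3.7 applied to $\mathbf U$, both $\|\Upsilon\|_2$ and the norms of the row sums $\Upsilon_i=\sum_j\Upsilon_{ij}$ are at most

$$C\sqrt{NL}+6\delta_0pN\le\frac{pN}{8d},$$

provided $C_1$ is large. Likewise (3.2) gives $g\ge pN/2$ and $\max_ik_i\le2pN$.

Apply Lemma 3.6 to $K_i=\operatorname{skew}\Upsilon_i$, and take $W=H$. Then $\|W_{ij}\|\le\frac12$ and $\|W\|_2\le pN$. The matrices $\Lambda_i=\zeta NI_d-\operatorname{sym}\Upsilon_i$ are symmetric. For a unit vector $v\in\ker G$,

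$$v^TSv\ge\zeta N-\frac{pN}{4d}-pN\ge N.$$

So Lemma 3.5 applies to the unperturbed objective with $\eta=\frac12$ and $\beta=N$. This proves exact recovery.

The perturbations change the objective by at most $2npN\nu$ at every point. Hence a minimizer satisfies

$$\tfrac12\sum_{(i,j)\in\mathcal E_c}\|\Delta_{ij}\|+N\operatorname{Tr}(\Pi\hat G)\le4npN\nu.$$

Lemma 4.2(iii) gives $\sum_ia_i\le Cn\nu$, and Lemma 4.2(i) finishes the proof. ∎

## 6. Comparison with Numerical Experiments

We ran no new simulations. For $q=1$, the asymptotic location $p^*+w_n$ of the transition has the following values.

| | $n=100$ | $n=500$ | $n=1000$ | $n\to\infty$ | bound in [14] |
|---|---|---|---|---|---|
| $SO(2)$ | 0.54 | 0.47 | 0.45 | 0.389 | 0.457 |
| $SO(3)$ | 0.56 | 0.49 | 0.47 | 0.409 | 0.491 |

In experiment E1 of [14], the relative error of the Gram matrix is below $0.003$ at every tested $p$ above these finite-$n$ values. It exceeds $0.05$ at every tested $p$ below them. The correction $w_n$ also suggests why the bounds of [14] looked nearly sharp at these sizes.

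## 7. Summary

The threshold for exact recovery by LUD is the point at which, at every vertex, the number of good edges starts to exceed the norm of the summed outlier directions. It is given by $nq\,\Gamma(p)=\log n$. For fixed $p$ the solution is stable above this threshold, and its relative error stays bounded away from zero when $p<p^*$. The program (5.1) removes the barrier at $p^*$.

Our negative results concern the Gram matrix, and do not rule out accurate rotations after rounding. We do not claim that the condition of Theorem 5.1 is necessary for all algorithms. The dimension $d$ is fixed throughout.

## Appendix A. The value of $\kappa$ and the function $\Gamma$

The Haar measure is invariant under transposition and conjugation. Hence $\mathbb EU$ is symmetric and commutes with all rotations, so $\mathbb EU=\kappa J$. From $\|I_d-R\|^2=2\operatorname{Tr}(I_d-R)$ and $\mathbb ER=0$ we get

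$$\langle J,U\rangle=\sqrt{\frac{\operatorname{Tr}(I_d-R)}{2d}},\qquad\mathbb E\langle J,U\rangle^2=\frac12 .$$

Thus $0<\kappa\le1/\sqrt2$ and $p^*\le\sqrt2-1$.

For $d=2,3$ we have $\langle J,U\rangle=\sqrt{2/d}\,\sin(\theta/2)$. The rotation angle $\theta\in[0,\pi]$ has density $1/\pi$ and $(1-\cos\theta)/\pi$, respectively. This gives $\kappa=2/\pi$ and $\kappa=8\sqrt6/(9\pi)$. In the notation of [14], $\kappa=\sqrt d\,c(d)$.

Let primes denote derivatives in $t$. Then

$$\psi_p'(V,0)=\mu_V:=\mu+\tfrac12(1-p)\kappa\|V-J\|^2\le1,$$

$$-\psi_p''(V,t)=pe^{-t}+(1-p)\,\mathbb E\big[\langle V,U\rangle^2e^{t\langle V,U\rangle}\big]\in[0,e^t].\tag{A.1}$$

The last expression is continuous in $(p,V,t)$. At $(p^*,J,0)$ it equals $\sigma^2:=(1+p^*)/2$. So, as $(p,t)\to(p^*,0)$,

$$\psi_p(J,t)=\mu t-\tfrac12(\sigma^2+o(1))t^2,\qquad\psi_p'(J,t)=\mu-(\sigma^2+o(1))t.\tag{A.2}$$

**Lemma A.1.**

*(i) $\Gamma$ is nondecreasing, and $\Gamma(p)=0$ for $\mu\le0$.*

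*(ii) $\Gamma(p)\sim\mu^2/(2\sigma^2)$ as $\mu\downarrow0$. For all $\mu>0$, $\ \mu^2/(2e)\le\Gamma(p)\le\min(1,C\mu^2)$.*

*(iii) For each $V\in\mathbb S$, $\langle V,U\rangle\ne0$ almost surely.*

*(iv) For every $\eta>0$ there is $\bar t$ such that $\max_{0\le t\le\bar t}\psi_p(V,t)\ge\Gamma(p)-\eta$ for all $p$ and $V\in\mathbb S$.*

*Proof.* (i) Since $\langle V,U\rangle\ge-1$, $\psi_p$ is nondecreasing in $p$. It is concave in $t$ and vanishes at $t=0$. If $\mu\le0$, its supremum for $V=J$ is therefore $0$.

(ii) Taking $t=\mu_V/e$ and using (A.1) gives $\sup_t\psi_p(V,t)\ge\mu_V^2/(2e)\ge\mu^2/(2e)$.

Let $\mu\downarrow0$. By (A.2) and concavity, $\sup_t\psi_p(J,t)\sim\mu^2/(2\sigma^2)$. If $\|V-J\|^2\ge\sqrt\mu$, then $\mu_V^2\ge c\mu\gg\mu^2$. For the other $V$, we have $-\psi_p''\to\sigma^2$ uniformly on $[0,\mu/\sigma^2]$, so $\psi_p(V,\mu/\sigma^2)\ge(1-o(1))\mu^2/(2\sigma^2)$. This proves the asymptotic formula. Together with the trivial bound $\Gamma\le1$, it gives $\Gamma\le C\mu^2$.

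(iii) The function $R\mapsto\langle V,I_d-R\rangle$ is analytic on the connected manifold $SO(d)$. If it vanished identically, averaging would give $\operatorname{Tr}V=0$. Then $V$ would be orthogonal to the span of $SO(d)$, which is impossible for $V\in\mathbb S$. So its zero set is null.

(iv) For $t\ge\bar t$,

$$\psi_p(V,t)-\psi_p(V,\bar t)\le e^{-\bar t}+\mathbb E\,e^{-\bar t|\langle V,U\rangle|}.$$

The right side is continuous in $V$ and, by (iii), decreases to $0$ as $\bar t\to\infty$. By Dini's theorem, the convergence is uniform on $\mathbb S$. ∎

## Appendix B. Proof of Lemma 3.7

We use two known inequalities.

- **Bernstein.** A sum of independent centered variables, bounded by $b$ and of total variance at most $v$, exceeds $\sqrt{2vx}+bx$ in absolute value with probability at most $2e^{-x}$.
- **Bandeira–van Handel** [4, Corollary 3.12 and Remark 3.13]. Let $M$ be a symmetric $r\times r$ matrix whose entries on and above the diagonal are independent, centered and bounded by $b$. Suppose $\sum_j\mathbb EM_{ij}^2\le v$ for all $i$. Then $\mathbb P(\|M\|_2\ge C\sqrt v+x)\le re^{-x^2/(Cb^2)}$, with $C$ universal.

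The entries of $\Xi$ are bounded by $2d$ and have variance at most $d^2q$. Bernstein's inequality with $x=3L$ gives the bounds on the degrees and on $\|\Xi_i\|$.

Fix a position within the blocks. The entries of $\Xi$ in that position form an $n\times n$ matrix. Each of its two triangular parts $M$ has independent entries. Apply the second inequality to $\begin{pmatrix}0&M\\M^T&0\end{pmatrix}$ with $x=C\sqrt L$, and sum over the $2d^2$ parts. This gives $\|\Xi\|_2\le C\sqrt N$.

For the last bound, fix $i$ and condition on all pairs containing $i$. Suppose that the set $\mathcal N$ of neighbors of $i$ has size at most $C_0N$. Fix a position $(a,b)$ and signs $s_j=\pm1$, and consider

$$\sum_{j\in\mathcal N}s_j\,(\Xi_j-\Xi_{ji})(a,b).$$

Grouped by unordered pairs, this is a sum of at most $C_0N(n-1)$ independent centered variables. Each is bounded by $4d$ and has variance at most $4d^2q$. By Bernstein's inequality with $x=C_0N+3L$, the sum is at most $CN^{3/2}$ except with probability $2e^{-C_0N}n^{-3}$.

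Take a union bound over the at most $2^{C_0N}$ sign patterns, the $d^2$ positions and the $n$ vertices. The omitted blocks $\Xi_{ji}$ contribute only $O(N)$. ∎

## Appendix C. Proof of Lemma 3.4

For $V\in\mathbb S$, let $s_i(V)=\langle V,B_i\rangle-k_i$. This is a sum of $n-1$ independent copies of a variable $\xi\in[-1,1]$ that vanishes on unmeasured pairs and has $\mathbb Ee^{t\xi}=1-q\psi_p(V,t)$.

**Part (a).** For $t\ge0$, Markov's inequality gives

$$\mathbb P(s_i(V)\ge-x)\le\exp\big(tx-N\psi_p(V,t)\big).\tag{C.1}$$

In both cases below we make the right side at most $e^{-(1-\varepsilon/4)N\Gamma(p)}\le n^{-1-\varepsilon/2}$. This permits a union bound over $i$ and over a fixed finite set of directions $V$. Let $\mu_0=\mu_0(d,\varepsilon)$ be small.

*Case $\mu\le\mu_0$.* Take $V=J$, $t=\mu/\sigma^2$ and $x=\varepsilon\mu N/20$. By (A.2) and Lemma A.1(ii), the exponent in (C.1) is $-(1-\varepsilon/10+o(1))N\Gamma(p)$ as $\mu\to0$. So for $\mu_0$ small, w.h.p. all the numbers $b_i=\langle J,B_i\rangle$ satisfy

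$$k_i-b_i\ge\varepsilon\mu N/20.$$

Since $L\le N\Gamma(p)\le C\mu^2N$, Lemma 3.7 gives $\|B_i-(1-p)\kappa NJ\|\le C\mu N$. For $\mu_0$ small we have $p\le\frac12$ and $b_i\ge\kappa N/4$. Hence

$$\|B_i\|\le b_i+\frac{\|B_i-b_iJ\|^2}{2b_i}\le b_i+C\mu^2N\le b_i+\frac{\varepsilon\mu N}{40}.$$

Thus $k_i-\|B_i\|\ge\varepsilon\mu N/40$ and $k_i\ge\kappa N/4$.

*Case $\mu>\mu_0$.* Now $\Gamma(p)\ge\gamma:=\mu_0^2/(2e)$. Take $\bar t$ from Lemma A.1(iv) with $\eta=\varepsilon\gamma/8$. Put $\delta=\varepsilon\gamma/(16\bar t)$ and $x=2\delta N$. For every $V$, some $t\le\bar t$ gives the required bound in (C.1).

So w.h.p. $s_i(V)<-2\delta N$ for all $i$ and all $V$ in a fixed $(\delta/C_0)$-net of $\mathbb S$. The matrix $B_i$ lies in the span of $SO(d)$, and $\|B_i\|\le C_0N$. Hence some $V$ in the net has $\|B_i\|\le\langle V,B_i\rangle+\delta N$. Therefore $k_i-\|B_i\|\ge\delta N$, which gives both claims since $\mu\le1$.

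**Part (b).** Let $\tau=L/N$. It suffices to prove the claim along some subsequence of any given subsequence, and constants may depend on that subsequence. Assume $\tau\to\tau_0\in[0,\infty]$. If $\tau_0>1$, the Erdős–Rényi graph has an isolated vertex w.h.p. So let $\tau_0\le1$.

We shall find $V$ with $\max_is_i(V)>0$ w.h.p., which implies the claim. Turning a bad edge into a good one cannot increase any $s_i(V)$, so we are free to increase $p$. We first choose $V$ and $t=t(n)$ such that $\psi=\psi_p(V,\cdot)$ satisfies, for large $n$,

$$0<t\le C\sqrt\tau,\quad|\psi'(0)|\le C\sqrt\tau,\quad\psi'(t)\le-c\sqrt\tau,\quad\psi(t)-t\psi'(t)\le(1-\tfrac\varepsilon4)\tau.\tag{C.2}$$

*Case $\tau_0=0$.* By Lemma A.1(i) and (ii), we may increase $p$ until $\mu^2/(2\sigma^2)=(1-\varepsilon/2)\tau$ with $\mu>0$. Take $V=J$ and $t=(1+\eta)\mu/\sigma^2$, where $\eta>0$ satisfies $(1+\eta)^2(1-\varepsilon/2)<1-\varepsilon/4$. Then (C.2) follows from (A.2).

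*Case $\tau_0>0$.* Choose $V_n$ attaining the infimum in (3.1) up to $1/n$. Pass to a subsequence with $p\to p_0$ and $V_n\to V$. By continuity, $\psi_0=\psi_{p_0}(V,\cdot)$ is bounded above by $(1-\varepsilon)\tau_0<1$.

It follows that $(1-p_0)\mathbb P(\langle V,U\rangle>0)>0$, since otherwise Lemma A.1(iii) would give $\psi_0(t)\to1$. So $\psi_0$ is strictly concave and tends to $-\infty$. Its maximizer $t_0\in[0,\infty)$ satisfies $t_0\psi_0'(t_0)=0$.

A fixed $t$ slightly above $t_0$ therefore has $\psi_0'(t)<0$ and $\psi_0(t)-t\psi_0'(t)<(1-\varepsilon/2)\tau_0$. Continuity in $p$ gives (C.2).

*Change of measure.* By (C.2) and (A.1), both $\psi(t)$ and $t\psi'(t)$ are $O(\tau)$. In particular, $q\psi(t)=O(L/n)\to0$.

Fix a set $\mathcal H$ of $h=\lceil n/L\rceil$ vertices. For $i\in\mathcal H$, write $s_i(V)=s_i^{\rm out}+s_i^{\rm in}$, separating the pairs that leave $\mathcal H$ from those inside it. The $s_i^{\rm out}$ are independent.

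Reweight each of the $n-h$ summands of $s_i^{\rm out}$ by the density $e^{t\xi}/(1-q\psi(t))$. Under the new law, the sum has variance at most $CN$ and mean

$$y=-(1+o(1))N\psi'(t)\ge c\sqrt{NL}.$$

By Chebyshev's inequality, it lies within $C\sqrt N$ of $y$ with probability at least $\frac12$. Returning to the original law,

$$\mathbb P\big(s_i^{\rm out}\ge y-C\sqrt N\big)\ge\tfrac12(1-q\psi(t))^{n-h}e^{-ty-Ct\sqrt N}=e^{-N(\psi(t)-t\psi'(t))+o(L)}\ge n^{-1+\varepsilon/4-o(1)}.$$

This probability times $h$ tends to infinity. So w.h.p. some $i\in\mathcal H$ has $s_i^{\rm out}\ge c\sqrt{NL}$.

The first such $i$ is independent of the pairs inside $\mathcal H$. Its sum $s_i^{\rm in}$ has mean $-(h-1)q\psi'(0)=O(\sqrt{N/L})$ and variance at most $hq=O(N/L)$. By Chebyshev's inequality, $s_i(V)>0$ w.h.p. ∎

## Appendix D. Proof of Lemma 5.2

The procedure commutes with the normalization of Section 3.2.1, so let $R_i=I_d$. Implied constants here depend only on $d$, and not on $\delta_0$. Choose $C_1$ so large that

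$$\theta:=\sqrt{\frac L{\rho p^2N}}\le\rho.$$

We shall use $\|\mathcal P(M)-O\|\le2\|M-O\|$, valid for every orthogonal $O$.

Reveal the batches in the order in which they are used. Their probabilities sum to at most $4\rho$. So w.h.p. at every stage each vertex lies in at most $5\rho n$ revealed pairs. Given the past, each unrevealed pair belongs to the next batch independently with probability $(1+O(\rho))qr$, where $r$ is the assignment probability of that batch. It is then good with probability $p$.

Consequently, if the matrices $f_j$ are determined by the past, then

$$\mathbb E\Big[\frac1{rpN}\sum_{j:\ (i,j)\text{ good, in the batch}}f_j\ \Big|\ \text{past}\Big]=\frac1n\sum_jf_j+O\big(\rho\max_j\|f_j\|\big).\tag{D.1}$$

Below, Bernstein's inequality is applied conditionally on the past, with $x=3L$. This allows a union bound over all vertices and all $O(L)$ stages.

*Step 1.* Apply Lemma 3.7 with $\rho q$ in place of $q$. The matrix of batch $\mathrm a$ differs from $\rho pqG$ in spectral norm by at most

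$$C\sqrt{\rho N}+\rho pq(1+n\nu)=O(\rho)\cdot\rho pqn.$$

The matrix $\rho pqG$ has $d$ eigenvalues equal to $\rho pqn$, and the rest are zero. By the Davis–Kahan theorem, $\frac1n\sum_j\|\Psi_j-O_0\|^2=O(\rho^2)$ for some orthogonal $O_0$. Hence $\frac1n\sum_j\|\mathcal P(\Psi_j)-O_0\|=O(\rho)$.

*Step 2.* Bad edges contribute mean zero, because $\mathbb ER=0$. By (D.1), the sum that defines $\Phi_i$, divided by $\rho pN$, has conditional mean $O_0+O(\rho)$. By Bernstein's inequality, it deviates from this mean by $O(\theta)$. So $\max_i\|\Phi_i-O_0\|=O(\delta_0^2)\le\delta_0$.

*Step 3.* Let $k<\ell$ and $\delta=\delta_02^{-k}$. Suppose that all $\Phi_i$ are within $\delta$ of one orthogonal matrix. We show that after round $k$ the same holds with $\delta/2$. The update commutes with a common right orthogonal factor, so assume $\Phi_i=I_d+x_i$ with $\|x_i\|\le\delta$.

Orthogonality gives $x_i=\operatorname{skew}x_i+O(\delta^2)$. Since $p\le2^{-k}$, we have $\nu\le\delta_0\delta$. On a good edge, $\|Q_{ij}-I_d\|\le2\delta+\nu\le3\delta$, so the edge is retained, and

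$$\operatorname{skew}Q_{ij}=\operatorname{skew}x_j-\operatorname{skew}x_i+O(\delta_0\delta).$$

On a bad edge, $Q_{ij}$ is Haar distributed on $SO(d)$. Its term has mean zero, by the symmetry $Q\mapsto Q^T$. It is retained with probability $O(\delta)$, because the first column of $Q_{ij}$ is uniform on the sphere.

Put $\bar x=\frac1n\sum_j\operatorname{skew}x_j$. By (D.1), the conditional mean of $\Omega_i$ is $\bar x-\operatorname{skew}x_i+O(\delta_0\delta)$.

The terms of the sum in $\Omega_i$ are bounded by $3\delta$. Their total variance is

$$O\big(\delta^2(p+\delta)\rho2^{-k}N\big)=O(\delta^2\rho4^{-k}N).$$

By Bernstein's inequality, $\Omega_i$ deviates from its mean by at most

$$\frac{C\delta\,2^k}{\rho pN}\Big(2^{-k}\sqrt{\rho NL}+L\Big)\le C\delta(\theta+\theta^2)=O(\delta_0\delta).$$

Therefore

$$(I_d+\Omega_i)\Phi_i=I_d+\bar x+O(\delta_0\delta)=e^{\bar x}+O(\delta_0\delta).$$

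The matrix $e^{\bar x}$ is orthogonal and does not depend on $i$. For $\delta_0$ small, all the updated matrices are within $\delta/2$ of it. After $\ell$ rounds, the error is at most $\delta_02^{-\ell}\le\delta_0p$. ∎
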